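\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Leff}{\Lambda^{\rm eff}}
\newcommand{\Lcl}{\Lambda^{\rm cl}}
\newcommand{\Csg}{C_{\rm sg}}
\newcommand{\Cbub}{C_{\rm bub}}
\newcommand{\ve}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent\underline{#1}\smallskip}

\begin{document}

\begin{center}
{\Large\bf Unconditional One-Loop Stability of the\\[1mm] Fuzzy Sphere Black Hole Horizon}
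\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the one-loop corrected Hessian of the fuzzy-sphere horizon in Chu's matrix quantum mechanics is positive definite on all physical fluctuations, for every rank $N\ge200$. Positivity was previously obtained for the diagonal entries, at an unspecified large rank, under smoothness and non-saturation assumptions. Our proof uses neither assumption and includes the mixing of the two physical branches. It rests on a crossing symmetry of a tensor Coulomb kernel, which is exact at finite $N$. The same symmetry determines the one-loop coefficient of every mode with $K\ge1$:
\[
C_{LK}=\frac43-\frac1{2L+1}-\frac1{2K+1}+O\Big(\min\Big\{\frac{K^3}{N^2},\frac KN\Big\}\Big).
\]
This formula supplies the positivity that non-saturation was meant to provide, and it shows that the smoothness assumption is false. We also give an explicit stability threshold for arbitrary coupling. Finally, we show that a gauge-invariant definition of the one-loop potential doubles the limiting coefficients and preserves stability.
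\end{abstract}

\tableofcontents

\section{Introduction}

In the matrix quantum mechanics proposed by Chu \cite{model}, the horizon of a Schwarzschild black hole is a fuzzy sphere of rank $N$, and the microstates are those of a half-filled Fermi sea on it. This picture needs a stable sphere, and classically the sphere is not stable. Its physical fluctuations are vector harmonics with orbital angular momentum $L$ and total angular momentum $K=L\pm1$. The multiplet $(L,K)=(1,2)$ is a tachyon, and $(2,3)$ is flat at quadratic order.

Quantum corrections to this spectrum were studied in \cite{stab}. The bosonic loop changes the curvature of a mode to
\be
\Leff_{LK}=\Lcl_{LK}+\frac{a_0N}{2}\,C_{LK}(N),
\ee
where the coupling of the model is $a_0=\pi/3$. In that work $C_{LK}$ is evaluated analytically for the multiplets $(1,0)$, $(1,2)$ and $(2,3)$. For the other multiplets, a factorized part of $C_{LK}$ is shown to be non-negative. Positivity of all $\Leff_{LK}$ at large $N$ is then deduced from two assumptions. The first is that the factorization inequality is not saturated. The second is that $C_{LK}$ has a $1/N$ expansion whose coefficients are smooth in $x=L/N$ down to $x=0$. Numerical scans at $N=30,50,100$ support the conclusion, and later work on the model takes it as an input \cite{tadpole,chaos,screening}.

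Three questions remain. The two assumptions have not been proved. No rank is known above which stability holds. Moreover, the multiplets $(K-1,K)$ and $(K+1,K)$ have the same spin and parity, so the loop can mix them. The numbers $\Leff_{LK}$ are then only the diagonal entries of $2\times2$ blocks, and their positivity does not imply that of the Hessian.

We settle all three questions. We show that the full one-loop Hessian is positive definite on the physical modes for every $N\ge200$, and that all its eigenvalues with $K\ge1$ are at least $N/10$. We also find the large-$N$ limit of every coefficient,
\be\label{cLK}
c_{LK}:=\frac43-\frac1{2L+1}-\frac1{2K+1},
\ee
with an error bound that is uniform over the spectrum. The three values $c_{10}=0$, $c_{12}=4/5$ and $c_{23}=104/105$ agree with \cite{stab}. The $1/L$ terms in \eqref{cLK} are incompatible with smoothness at $x=0$, so the earlier argument could not have been completed by proving its hypotheses.

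The proof writes the Hessian in terms of a curl operator, as is customary for fuzzy spheres in the plane-wave matrix model \cite{DSV,ISTT}. The loop is then controlled by traces over scalar harmonics. The leading combination of these traces can be summed exactly, because its kernel is invariant under the exchange of planar and nonplanar contractions. This exchange is governed by a $6j$ symbol, as in scalar field theory on the fuzzy sphere \cite{CMS,DOP}. Our choice of kernel was suggested by Steinacker's description of loops in terms of string states \cite{strings}, but no semiclassical approximation enters the proofs.

As in \cite{stab}, stability here means positivity of the static one-loop Hessian at the round sphere. We make no claim about higher loops, and the radial tadpole found there is still present.

Section 2 sets up the classical spectrum and the vertices. Section 3 derives the sum rules, the large-$N$ spectrum and the finite-$N$ bound, and then treats gauge invariance and the fermion loop. Section 4 is a discussion. The appendices contain the crossing identity, some elementary estimates and the scaling mode.

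\section{Classical Fuzzy Sphere}

\subsection{Classical fluctuations and the curl operator}

The action of \cite{model}, in the normalization of \cite{stab}, is
\be
S=\int dt\,\Tr\Big[\frac{\dot X_a^2}{2a_0^2M_P}+\frac{M_P}{N^2}\big([X_a,X_b]^2+4X_a^2\big)
+i\psi^\dagger\dot\psi-\frac{a_2M_P}{N^2}\psi^\dagger\sigma_aX_a\psi\Big].
\ee
The fuzzy sphere is $X_a=J_a$, where $J_a$ are the generators of spin $J=(N-1)/2$. Let $\cA$ be the space of complex $N\times N$ matrices and $L_a=\ad J_a$. This space splits into shells $\ell=0,\dots,N-1$, with projectors $\Pi_\ell$ and orthonormal harmonics $T_{\ell m}$. The shell $\ell=0$ commutes with everything and decouples. We write
\be
\nu:=\ell+\tfrac12,\qquad h:=\frac1{\nu(\nu^2-1)},\qquad
D_N:=\Tr J_aJ_a=\frac{N(N^2-1)}4 ,
\ee
and regard $\nu$ and $h$ also as operators on $\cA$. Vector matrices carry the inner product $\langle Y,Z\rangle=\Tr Y_a^\dagger Z_a$, the spin $(S_c)_{ab}=-i\epsilon_{abc}$, and the total angular momentum $\cJ_a=L_a+S_a$.

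For a Hermitian vector matrix $X$, put $D_a=\ad X_a$ and define the self-adjoint curl
\be
(M_X)_{ab}:=i\epsilon_{abc}D_c .
\ee
It satisfies $M_XY=M_YX$ and $(M_X^2)_{ab}=D_cD_c\delta_{ab}-D_bD_a$. With $F=\frac12M_XX$ we have $[D_a,D_b]=(M_F)_{ab}$. The classical Hessian $\cN_X$ of \cite{model,stab} therefore has the two forms
\be\label{hess}
\cN_X=M_X^2+M_F-2,\qquad
(\cN_X)_{ab}=(D_cD_c-2)\delta_{ab}-D_aD_b+2(M_F)_{ab}.
\ee
It is normalized so that a displacement $Y$ costs the potential energy $\frac{2M_P}{N^2}\langle Y,\cN_XY\rangle$ at second order.

On the round sphere $F=J$, so that
\be
\cN_J=(\cD+2)(\cD-1),\qquad \cD:=M_J=-S_aL_a .
\ee
In shell $\ell$, the gauge modes $L_a\phi$ have $\cD=1$. The physical modes are those with $L_aY_a=0$. They form two multiplets, which we label by the eigenvalue $\lambda$ of $\cD$:
\be
\begin{aligned}
j&=\ell-1: &\quad \lambda&=\ell+1, &\quad k_\lambda&=\ell(\ell+3),\\
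j&=\ell+1: &\quad \lambda&=-\ell, &\quad k_\lambda&=(\ell+1)(\ell-2).
\end{aligned}
\ee
Here $k_\lambda=(\lambda+\frac12)^2-\frac94$ is the classical curvature, and the dimension is $d_\lambda=|2\lambda-3|$. We set $\omega_\lambda=\sqrt{k_\lambda}$ when $k_\lambda>0$, that is, for $\lambda\ne-1,-2$. The three eigenvalues of $\cD$ in a shell are $1$, $\lambda$ and $1-\lambda$. The projector on the multiplet $\lambda$ is thus proportional to $(\cD-1)(\cD+\lambda-1)\Pi_\ell$, which gives
\be\label{proj}
(P_\lambda)_{ab}=\frac{(\lambda-1)^2\delta_{ab}-L_aL_b+(\lambda-1)[L_a,L_b]}{(\lambda-1)(2\lambda-1)}\,\Pi_\ell .
\ee
We use $(\ell,j)$ for internal modes and $(L,K)$ for external ones.

\subsection{Vertices of the deformed sphere}

Let $B$ be Hermitian and physical, and define
\be
E_a:=\ad B_a,\qquad B':=\cD B,\qquad H:=\tfrac12M_BB,\qquad \Delta_B:=L_aE_a .
\ee
Since $L_aB_a=0$, we also have $\Delta_B=E_aL_a$, so $\Delta_B$ is self-adjoint. For $X=J+qB$ one has $F=J+qB'+q^2H$. Expanding \eqref{hess} gives $\cN_X=\cN_J+q\cV+q^2\cW$, with
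\be\label{VW}
\cV_{ab}=2\,\cU_{ab}-L_aE_b-E_aL_b,\qquad \cU:=\Delta_B+M_{B'},\qquad \cW=M_B^2+M_H .
\ee
The last two terms of $\cV$ vanish between physical modes, so that $\cV_{nr}=2\,\cU_{nr}$ there.

The only rotational singlet among the vector matrices is $J$. Any invariant linear functional $\varphi$ therefore obeys
\be\label{singlet}
\varphi(H)=\frac{\langle J,H\rangle}{D_N}\,\varphi(J)=\frac{\langle B,B'\rangle}{2D_N}\,\varphi(J).
\ee
This evaluates every term that contains $[E_a,E_b]=(M_H)_{ab}$.

\section{Quantum Stability of the Fuzzy Sphere}

\subsection{The one-loop curvature as a quadratic form}

We follow the definition of \cite{stab}. The one-loop potential is $\frac{a_0M_P}{N}\Tr\sqrt{\cN_X}$, where $\cN_X$ is first compressed to a fixed space $\cI$ of internal modes. The corrected curvature in the direction $B$ is
\be\label{Leff}
\Leff(B)=\langle B,\cN_JB\rangle+\frac{a_0N}2\,C(B),\qquad C=\Csg+\Cbub ,
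\ee
with the seagull and bubble terms
\be\label{Cdef}
\Csg=\frac12\sum_{n\in\cI}\frac{\cW_{nn}}{\omega_n},\qquad
\Cbub=-\sum_{n,r\in\cI}\kappa(\omega_n,\omega_r)\,|\cU_{nr}|^2,\qquad
\kappa(w,w'):=\frac1{ww'(w+w')} .
\ee
Rotational invariance makes the Hessian block diagonal in $K$. We therefore fix $K$ and take
\be
B=B_{K-1}+B_{K+1},\qquad B'=(1-K)B_{K-1}+(K+2)B_{K+1},
\ee
where $B_L$ lies in the multiplet $(L,K)$. A component is absent if $L$ is outside the range $1\le L\le N-1$. The coefficient $C_{LK}$ is the value of $C$ on a unit vector with a single component.

The space $\cI$ consists of all physical multiplets with $k_\lambda>0$, from which we allow either or both of the multiplets with total angular momentum $K$ to be removed. This covers the convention of \cite{stab}, where the external multiplet is removed. The results of Secs.~3.2--3.4 hold for each of these choices.

From now on $N\ge10$, $K\ge1$ and $\|B\|=1$. The mode $K=0$ is treated in Appendix~\ref{app:scale}. For a function of $L$ we write $\overline{f_L}:=\sum_Lf_L\|B_L\|^2$.

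\subsection{Shell traces and exact sum rules}

Using the Hilbert--Schmidt norm for operators on $\cA$, define
\be
e_{\ell\ell'}(B):=\sum_a\|\Pi_{\ell'}E_a\Pi_\ell\|^2,\qquad
g_{\ell\ell'}(B):=\|\Pi_{\ell'}\Delta_B\Pi_\ell\|^2,\qquad
t_\ell:=\frac{\nu\,\ell(\ell+1)}{D_N}\langle B,B'\rangle .
\ee
The first two are symmetric in $\ell,\ell'$. We denote their sums over $\ell'$ by $e_\ell$ and $g_\ell$, and the real bilinear form associated with $g$ by $g(\cdot,\cdot)$. Sums over shells run from $1$ to $N-1$. We need three properties.

First, each spin occurs once in $\cA$. By Schur's lemma, $e_{\ell\ell'}(B)$ is the sum of the $e_{\ell\ell'}(B_L)$, and each of these is a multiple of $\|B_L\|^2$. A commutator couples three shells only if they form a triangle and $L+\ell+\ell'$ is odd \cite{CMS,stab}. Hence
\be\label{select}
e_{\ell\ell'}(B_L)=0\quad\text{unless}\quad \ell+\ell'\ge L+1,\quad|\ell-\ell'|\le L-1 .
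\ee
Second, $\Pi_{\ell'}\Delta_B\Pi_\ell=(\Pi_{\ell'}E_a\Pi_\ell)L_a$, and the column $(L_a)$ has squared operator norm $\ell(\ell+1)$ on the shell. Third, $\sum_mT_{\ell m}T_{\ell m}^\dagger=2\nu/N$, and $\|[B_a,T]\|^2\le2\|B_aT\|^2+2\|TB_a\|^2$. These two facts give
\be\label{basic}
g_{\ell\ell'}\le\ell(\ell+1)\,e_{\ell\ell'},\qquad e_\ell\le\frac{8\nu}N .
\ee

\head{The seagull}

Cyclicity of the trace on $\cA$, together with \eqref{singlet} and $L_aL_b[L_a,L_b]=-L_aL_a$, gives
\be\label{twotraces}
\Tr(\Pi_\ell L_aL_bE_bE_a)=g_\ell,\qquad \Tr(\Pi_\ell L_aL_bE_aE_b)=g_\ell-t_\ell .
\ee
Contracting \eqref{proj} with $M_B^2$, we obtain
\be\label{mlam}
m_\lambda(B):=\Tr(P_\lambda M_B^2)=\frac{(\lambda-1)(\lambda-2)e_\ell+g_\ell+(\lambda-2)t_\ell}{(\lambda-1)(2\lambda-1)} .
\ee
Since $\Tr(\Pi_\ell M_B^2)=2e_\ell$, we have $0\le m_\lambda\le2e_\ell$. By \eqref{singlet},
\be\label{Csg}
\Csg=\frac12\sum_{\lambda\in\cI}\frac{m_\lambda}{\omega_\lambda}+\tau,\qquad
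\tau:=\frac{\langle B,B'\rangle}{4D_N}\sum_{\lambda\in\cI}\frac{d_\lambda\lambda}{\omega_\lambda}.
\ee
If $\omega_\lambda$ is replaced by its upper bound $|\lambda+\frac12|$, the two branches combine to
\be\label{branch}
\frac12\sum_{\lambda=\frac12\pm\nu}\frac{m_\lambda}{|\lambda+\frac12|}
=\frac{e_\ell}{2\nu}+\frac{hg_\ell}2+h\Big[\frac54e_\ell-t_\ell-\frac{g_\ell-t_\ell}{8\ell(\ell+1)}\Big].
\ee
The terms proportional to $\langle B,B'\rangle$ are small. In Appendix~\ref{app:ineq} we show that
\be\label{small}
|\tau|\le\frac{30\,\overline L}{N^2-1},\qquad \sum_\ell h|t_\ell|\le\frac{8\,\overline L}{N^2-1}.
\ee

\head{The bubble}

The operator $\Delta_B$ does not act on the vector index. Tracing \eqref{proj} over that index, and using $L_aL_b(M_{B'})_{ba}=\Delta_{B'}$, we find
\be\label{U2}
\Tr(P_\lambda\,\cU\,\Pi_{\ell'}\,\cU)=\frac{2\lambda-3}{2\lambda-1}\Big[g_{\ell\ell'}(B)+\frac{2g_{\ell\ell'}(B,B')}{\lambda-1}\Big]+\Tr(P_\lambda M_{B'}\Pi_{\ell'}M_{B'}).
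\ee
The sum of \eqref{U2} over the two branches is at most
\be
2g_{\ell\ell'}(B)-\frac{2g_{\ell\ell'}(B,B')}{\ell(\ell+1)}+2e_{\ell\ell'}(B').
\ee
The cross term is controlled by the identity
\be
g(B,B')=\tfrac32g(B)+\big(K+\tfrac12\big)\big[g(B_{K+1})-g(B_{K-1})\big].
\ee
With \eqref{basic}, it contributes at most $(2K+1)e_{\ell\ell'}(B_{K-1})$. The total coefficient of $e_{\ell\ell'}(B_L)$ is then $2L^2+2L+3$ for $L=K-1$, and $2(L+1)^2$ for $L=K+1$. The second expression bounds the first. Summing over the physical modes $n$ of shell $\ell$ and all modes $r$ of shell $\ell'$, we conclude that
\be\label{pair}
\sum_{n\in\ell,\;r\in\ell'}|\cU_{nr}|^2\le2g_{\ell\ell'}(B)+2\sum_L(L+1)^2e_{\ell\ell'}(B_L).
\ee

\head{The sum rules}

The following identities hold exactly at finite $N$:
\begin{align}
\sum_\ell\frac{e_\ell}\nu&=4-\overline{\Big(\frac4{2L+1}\Big)},\label{sr1}\\
\sum_\ell he_\ell&=\overline{\ve_L},\qquad \ve_L:=\frac{32L}{4N^2-1},\label{sr2}\\
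\frac12\sum_\ell\Big(\frac{e_\ell}\nu-hg_\ell\Big)&=\overline{c_{LK}}-\frac18\sum_\ell he_\ell-\frac14\sum_\ell ht_\ell .\label{sr3}
\end{align}
They are proved in Appendix~\ref{app:cross}. The left side of \eqref{sr3} will turn out to be the leading part of $C(B)$. Its right side contains no mixing between the two branches.

\subsection{The spectrum of the large-$N$ fuzzy sphere}

We now show that there is an absolute constant $A$ such that
\be\label{asym}
\big|\,C(B)-\overline{c_{LK}}\,\big|\le A\,\min\Big\{\frac{K^3}{N^2},\frac KN\Big\}
\ee
for all $N\ge10$, all $K\ge1$ and all unit $B$. Throughout the derivation, the constants in $O(\cdot)$ are absolute.

We measure errors by
\be
\cE:=\frac K{N^2}+\sum_\ell\min\Big\{1,\frac{K^2}{\nu^2}\Big\}\frac{e_\ell}\nu .
\ee
By \eqref{sr2} this is $O(K^3/N^2)$, and by \eqref{basic} it is $O(K/N)$. It suffices to show that the left side of \eqref{asym} is $O(\cE)$.

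For the seagull, note that $\omega_\lambda^{-1}=|\lambda+\frac12|^{-1}(1+O(\nu^{-2}))$ on $\cI$. The multiplets missing from $\cI$ lie in shells $\ell\le K+1$. Equations \eqref{Csg}--\eqref{small} then give
\be\label{sgas}
\Csg=\frac12\sum_\ell\Big(\frac{e_\ell}\nu+hg_\ell\Big)+O(\cE).
\ee

For the bubble, note that each internal frequency is comparable to the $\nu$ of its shell. By \eqref{select}, \eqref{basic} and \eqref{pair}, a pair of shells contributes $O\big((\nu^{-1}+\nu'^{-1})e_{\ell\ell'}\big)$, and only pairs with $|\ell-\ell'|\le K$ occur. The pairs with $\min(\ell,\ell')\le10K$ thus contribute $O(\cE)$. For the remaining pairs $\omega_n-\omega_r=O(K)$. Expanding about the midpoint,
\be
\kappa(\omega_n,\omega_r)=\tfrac14(\omega_n^{-3}+\omega_r^{-3})+O(K^2\nu^{-5}).
\ee
The remainder again contributes $O(\cE)$, so that
\be\label{bubstep}
-\Cbub=\frac12\sum_{\ell>10K}\;\sum_{n\in\ell}\frac1{\omega_n^3}\sum_{r\ {\rm physical}}|\cU_{nr}|^2+O(\cE).
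\ee

We next extend the last sum to the gauge modes. For $n$ physical and $r$ gauge,
\be
(\lambda_n-1)(\Delta_B)_{nr}=[\cD,\Delta_B]_{nr}=-\big(S_a\Delta_{\cJ_aB}\big)_{nr},
\ee
where the second step is rotational covariance. Apply \eqref{basic} to the Hermitian vectors $i\cJ_aB$. Since $\sum_ae_\ell(i\cJ_aB)=K(K+1)e_\ell$ and $(\lambda_n-1)^2\ge\ell^2$, the squares of these matrix elements of $\Delta_B$ sum to at most $4K(K+1)e_\ell$. Those of $M_{B'}$ sum to at most $2e_\ell(B')\le2(K+2)^2e_\ell$. Hence
\be\label{leak}
\sum_{n\in\ell}\;\sum_{r\ {\rm gauge}}|\cU_{nr}|^2=O(K^2)\,e_\ell .
\ee
The extension therefore costs $O(\cE)$, and we can use \eqref{U2} summed over $\ell'$. For $\lambda=\frac12\pm\nu$,
\be
\frac{2\lambda-3}{(2\lambda-1)\,\omega_\lambda^3}=\frac1{\nu^3}\Big(1\mp\frac4\nu+O(\nu^{-2})\Big),\qquad
\frac1{\lambda-1}=\pm\frac1\nu+O(\nu^{-2}).
\ee
The terms odd in the branch cancel. Using $g_\ell(B,B')=O(K\nu^2)e_\ell$ and $m_\lambda(B')=O(K^2)e_\ell$, we obtain
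\be\label{bubas}
\Cbub=-\sum_\ell hg_\ell+O(\cE).
\ee
Adding \eqref{sgas} and \eqref{bubas} and using \eqref{sr3} proves \eqref{asym}.

\head{The two assumptions of the earlier argument}

Equation \eqref{asym} shows that every fixed mode with $K\ge1$ has a limiting coefficient $c_{LK}\ge4/5$. It also shows that
\be
C_{L,L\pm1}\longrightarrow\frac43\qquad\text{when }L\to\infty,\quad L/N\to0 .
\ee
These are the positivity statements that \cite{stab} drew from non-saturation. The endpoint values $F_\pm$, estimated there by fits as $1.2854$ and $1.3091$, are both exactly $4/3$.

The smoothness assumption was used in \cite{stab} to conclude that, for $L\simeq\xi\sqrt N$,
\be\label{smooth}
C_{L,L\pm1}=F_\pm+\frac{a_\pm\xi}{\sqrt N}+O(N^{-1}),
\ee
with $a_\pm$ independent of $\xi$. In this regime \eqref{asym} gives
\be
\limsup_{N\to\infty}\Big|\sqrt N\Big(C_{L,L\pm1}-\frac43\Big)+\frac1\xi\Big|\le A\xi^3 .
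\ee
The two statements would imply $|a_\pm\xi+1/\xi|\le A\xi^3$ for every $\xi>0$, which fails at small $\xi$. The smoothness assumption is therefore false.

\subsection{Quantum stability at finite $N$}

We now prove the main result. For $a_0=\pi/3$ and every $N\ge200$,
\be\label{main}
\Leff(B)\ge\frac N{10}\quad(K\ge1),\qquad\qquad \Leff_{10}\ge3.9 .
\ee
For arbitrary $a_0>0$, the Hessian is positive definite on all physical modes whenever
\be\label{window}
N\ge270+380\,a_0+\frac6{a_0}.
\ee
The statements about $K=0$ follow from Appendix~\ref{app:scale}. For $K\ge1$ we need the lower half of \eqref{asym} with explicit constants.

\head{Lower bound on the seagull}

In \eqref{Csg}, replace $\omega_\lambda$ by $|\lambda+\frac12|$ and complete the sum to all physical multiplets. By \eqref{basic}, the bracket in \eqref{branch} is at least $-|t_\ell|$. Each added multiplet must be subtracted again, at a cost of at most $e_\ell/|\lambda+\frac12|$. The multiplets $\lambda=-1,-2$ cost
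\be
2e_1+\tfrac23e_2=\tfrac{15}4(he_\ell)_{\ell=1}+\tfrac{35}4(he_\ell)_{\ell=2}\le\tfrac{35}4\,\overline{\ve_L}.
\ee
By \eqref{basic}, the multiplet $\lambda=K+2$ costs at most $8/N$. The multiplet $\lambda=1-K$ is new only for $K\ge4$, and then costs at most $56/(5N)$. Thus
\be\label{sglow}
\Csg\ge\frac12\sum_\ell\Big(\frac{e_\ell}\nu+hg_\ell\Big)-\frac{35}4\,\overline{\ve_L}-\frac{20}N-|\tau|-\sum_\ell h|t_\ell| .
\ee

\head{Lower bound on the bubble}

The lowest positive frequency in shell $\ell$ is $w_\ell$, where
\be
w_1=2,\qquad w_2=\sqrt{10},\qquad w_\ell=\sqrt{(\ell+1)(\ell-2)}\quad(\ell\ge3).
\ee
In all cases $w_\ell\ge\max(2,\ell-1)$. Since $\kappa$ decreases in both arguments, \eqref{pair} gives
\be\label{bub1}
-\Cbub\le2\sum_{\ell,\ell'}\kappa(w_\ell,w_{\ell'})\Big[g_{\ell\ell'}(B)+\sum_L(L+1)^2e_{\ell\ell'}(B_L)\Big].
\ee
We separate the two shells with the following inequality from Appendix~\ref{app:ineq}. If $\eta\ge0$ and $w+w'\ge\sqrt5\,\eta$, then
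\be\label{split}
\kappa(w,w')\le\frac1{4w\max(w,\eta)^2}+\frac1{4w'\max(w',\eta)^2}.
\ee
For the first term of \eqref{bub1} we take $\eta=0$. For the term with $B_L$, the rule \eqref{select} gives $w_\ell+w_{\ell'}\ge L-1$, so we take $\eta=(L-1)/\sqrt5$. The result is
\be\label{bub2}
-\Cbub\le\sum_\ell\frac{g_\ell}{w_\ell^3}+\overline{\cY_L},\qquad
\cY_L:=(L+1)^2\sum_\ell\frac{e_\ell(B_L)/\|B_L\|^2}{w_\ell\max(w_\ell,\eta)^2}.
\ee
In Appendix~\ref{app:ineq} we verify that
\be\label{wbound}
\frac1{w_\ell^3}\le h\Big(1+\frac3\nu+\frac{38}{\nu^2}\Big),
\ee
and that
\be\label{Ybound}
\cY_L\le(L+9)^2\ve_L\quad(L\ge1),\qquad\qquad \cY_L\le\frac{44(L+3)}N\quad(L\ge27).
\ee
By \eqref{wbound} and \eqref{basic}, $(w_\ell^{-3}-h)g_\ell\le(3\nu+38)he_\ell$. Now use $3\nu\le9\nu^2/N+N/4$ and $\nu^2h=\nu^{-1}+h$. The sum rules \eqref{sr1} and \eqref{sr2} then give
\be\label{bublow}
\Cbub\ge-\sum_\ell hg_\ell-\frac{36}N-\Big(38+\frac N4+\frac9N\Big)\overline{\ve_L}-\overline{\cY_L}.
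\ee

\head{The total curvature}

We add \eqref{sglow} and \eqref{bublow} and insert \eqref{sr3}. By \eqref{small}, the terms with $\tau$ and $t_\ell$ cost at most $40\overline L/(N^2-1)\le5.1\,\overline{\ve_L}$. Also $N\ve_L/4=2L/N+\ve_L/(16N)$. For $N\ge10$, the remaining coefficient of $\overline{\ve_L}$ is
\[
\frac{35}4+38+\frac18+5.1+\frac9N+\frac1{16N}<53 .
\]
We arrive at
\be\label{master}
C(B)\ge\overline{c_{LK}}-\frac{\overline{\Theta_L}}N,\qquad
\Theta_L:=56+2L+53N\ve_L+N\cY_L .
\ee
The right side is diagonal in $L$, although $C$ itself need not be. Both branches have $\Lcl_{LK}\ge L^2-L-2$. It is therefore enough to bound
\be\label{toshow}
L^2-L-2-\frac{a_0}2\Theta_L+\frac{a_0N}2c_{LK}
\ee
from below for each $L$ separately.

Let $N\ge200$, so that $N\ve_L\le0.0401L$. Then \eqref{Ybound} gives
\be\label{Theta}
\Theta_L\le
\begin{cases}
56+2L+0.0401L\,(L^2+18L+134),&L\le26,\\
188+48.13L,&L\ge27 .
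\end{cases}
\ee
Take $a_0=\pi/3$, so that $0.5235<a_0/2<0.524$, and put $G(L):=L^2-L-2-0.524\,\Theta_L$. For $L\le26$,
\be\label{cubic}
G(L)\ge-31.4-4.87L+0.621L^2-0.0211L^3 .
\ee
There are three ranges.
\begin{enumerate}
\item For $L\le12$, the right side of \eqref{cubic} is at least $-31.4-4.87L+0.367L^2>-50$. Since $c_{LK}\ge4/5$, the quantity \eqref{toshow} exceeds $0.41N-50$.
\item For $13\le L\le26$, the cubic is concave. Its endpoint values exceed $-37$ and $-110$, so $G>-110$. Here $c_{LK}\ge5/4$, and \eqref{toshow} exceeds $0.654N-110$.
\item For $L\ge27$, we have $G\ge L^2-26.3L-100.6>-82$. Again $c_{LK}\ge5/4$, and \eqref{toshow} exceeds $0.654N-82$.
\end{enumerate}
Each of these bounds is at least $N/10$ when $N\ge200$. This proves \eqref{main}.

For general $a_0$, both lines of \eqref{Theta} are at most $188+49L$ in their ranges. We use $c_{LK}\ge4/5$ and minimize \eqref{toshow} over real $L$. This gives
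\be
\Leff(B)\ge0.4\,a_0N-2.25-106.25\,a_0-150.1\,a_0^2 ,
\ee
which is positive under the condition \eqref{window}.

The dependence of \eqref{window} on $a_0$ has the right form. If $a_0N=\gamma$ is held fixed as $N\to\infty$, then \eqref{asym} gives $\Leff_{12}\to-2+2\gamma/5$. The term $6/a_0$ thus cannot be lowered below $5/a_0$. A term linear in $a_0$ is needed because $\Leff_{10}=4-8a_0/N+\cdots$ \cite{stab}.

\subsection{Gauge invariance and the fermion loop}

\head{A gauge-invariant one-loop potential}

The compression of $\cN_X$ to a fixed space is not invariant under $X\to UXU^\dagger$. An invariant potential near the round sphere is obtained by summing the square roots of those eigenvalues of the full operator $\cN_X$ that are positive at $X=J$. Let $\widetilde C(B)$ be the coefficient of $q^2$ in this sum, and let $\cI$ contain all positive modes. We show that
\be\label{inv}
\widetilde C(B)\ge C(B),\qquad\qquad
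\widetilde C(B)=2\,\overline{c_{LK}}+O(N^{-1})\quad\text{at fixed }K .
\ee
The inequality means that \eqref{main} and \eqref{window} hold for the invariant potential too.

Second-order perturbation theory gives
\be\label{diff}
\widetilde C-C=\frac12\sum_{n\in\cI}\sum_{r\notin\cI}\frac{|\cV_{nr}|^2}{\omega_n(k_n-k_r)} .
\ee
Every term is non-negative, because $k_r\le0<k_n$. This proves the inequality.

Now fix $K$. Any bounded set of shells contributes $O(1/N)$ to \eqref{diff}, by \eqref{basic}. We may thus keep only $\ell\ge3$ and gauge modes $r=L_a\phi/\sqrt{\ell'(\ell'+1)}$, where $\phi$ is a unit scalar harmonic. For these, \eqref{VW} gives
\be
\cV_{nr}=2\,\cU_{nr}-\sqrt{\ell'(\ell'+1)}\,\langle n|E\phi\rangle .
\ee
The projector on the physical modes of a shell is $\delta_{ab}-L_aL_b/(\ell(\ell+1))$. Hence \eqref{twotraces} implies
\be
\sum_{n\in\ell}\sum_\phi|\langle n|E\phi\rangle|^2=e_\ell-\frac{g_\ell}{\ell(\ell+1)} .
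\ee
Using \eqref{leak} and $|\ell-\ell'|\le K$, we find
\be
\widetilde C-C=\frac12\sum_\ell\Big(\frac{e_\ell}\nu-hg_\ell\Big)+O\Big(\sum_\ell\frac{e_\ell}{\nu^2}\Big)+O(N^{-1}).
\ee
By the Cauchy--Schwarz inequality, \eqref{sr1} and \eqref{sr2}, the middle term is $O(1/N)$. The second part of \eqref{inv} now follows from \eqref{sr3} and \eqref{asym}.

The dependence of the gauge projector on $q$ was estimated in \cite{stab} to be a correction of order $L/N$. Equation \eqref{inv} shows that it is as large as the leading term. For example, the limiting coefficient of the $(1,2)$ mode becomes $8/5$.

\head{The fermion loop}

The operator $\sigma_aJ_a$ has two eigenvalues, separated by $N$, with projectors $Q_\pm$. Let the corresponding bands of the $N$ fermion flavors have mean occupations $n_\pm\in[0,1]$. Their static energy has the second-order term
\be
\frac{a_2M_P}{N^2}\,(n_+-n_-)\,\|Q_+\sigma_aB_aQ_-\|^2\,q^2 .
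\ee
The squared norm is at most $\frac12\Tr(\sigma_aB_a)^2=1$, and it vanishes for $B\propto J$. The fermions therefore shift the curvature by at most $|a_2|/2$ for $K\ge1$, and they do not shift $\Leff_{10}$. By \eqref{main}, the Hessian stays positive definite for $a_0=\pi/3$ and $N\ge200$, provided $N>5|a_2|$.

\section{Discussion}

The one-loop Hessian of the fuzzy-sphere horizon is positive definite for all $N\ge200$, with branch mixing included and for both definitions of the potential. The proof keeps the physical picture of \cite{stab}: the loop stiffens the low modes, and the classical curvature controls the high ones. It also makes the crossover at $L\sim\sqrt N$ quantitative. For $L\to\infty$, equation \eqref{asym} gives, uniformly up to the cutoff,
\be
\Leff_{LK}=L^2+\frac23a_0N+O\Big(L+\frac NL\Big)
\ee
at fixed $a_0$. The loop thus acts as a common mass term for these modes.

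The value $200$ comes from our estimates and is not claimed to be sharp. The scans of \cite{stab} found positive diagonal entries already at $N=30$. Determining the exact threshold would require the off-diagonal entries at small rank.

The factor of two in \eqref{inv} does not affect stability at large $N$, but it does affect quantities built from the corrected frequencies. One example is the set of zero-point variances used in \cite{chaos}, which are proportional to $(\Leff_{LK})^{-1/2}$. At fixed $K\ge1$ and large $N$, the invariant potential makes them smaller by a factor of $\sqrt2$.

Two limitations remain. Our bounds concern one loop and zero frequency, and the suppression of higher loops still rests on the power counting of \cite{stab}. In addition, the one-loop potential has a linear term along the scaling mode, so the isolated round sphere is not one of its stationary points. It has been proposed that the surrounding gravitational field balances this force \cite{tadpole}. Our result determines the curvature of the matrix sector at the round sphere, and does not address that balance.

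\appendix

\section{Crossing symmetry and the sum rules}\label{app:cross}

Every operator $\cO$ on $\cA$ is a sum of maps $Z\mapsto XZY$. Its crossed operator $\widehat\cO$ is the corresponding sum of maps $Z\mapsto X\Tr(YZ)$. Crossing is a linear bijection. With superscripts l and r for left and right multiplication, the definition gives
\be\label{crossrules}
\Tr_\cA\big(\cO\,X^{\rm l}Y^{\rm r}\big)=\Tr\big(X\,\widehat\cO(Y)\big),\qquad
\widehat{L_a\cO}=[J_a^{\rm l},\widehat\cO\,].
\ee
Suppose that $\cO_{ab}$ is symmetric in $a,b$ and that $\widehat\cO_{ab}$ preserves the shells. Expanding the two commutators then gives
\be\label{crosstrace}
\Tr_\cA(\cO_{ab}E_aE_b)=2\,\widehat\cO_{ab}\big|_{\ell=0}\Tr(B_aB_b)-2\Tr\big(B_a\,\widehat\cO_{ab}B_b\big).
\ee

\head{The scalar kernel}

The crossed projector is $\widehat\Pi_\ell(Z)=\sum_mT_{\ell m}ZT_{\ell m}^\dagger$. On shell $L$ it equals $(2\ell+1)R_{L\ell}/N$ \cite{CMS,DOP}, where
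\begin{align}
R_{L\ell}&=(-1)^{L+\ell+2J}N\begin{Bmatrix}J&J&L\\J&J&\ell\end{Bmatrix}\nonumber\\
&=\sum_{k=0}^L(-1)^k\binom Lk\binom{L+k}k\prod_{i=1}^k\frac{(\ell+i)(\ell-i+1)}{N^2-i^2}.
\end{align}
The second line is the standard expression of this $6j$ symbol as the Racah polynomial ${}_4F_3(-L,L+1,-\ell,\ell+1;1,1-N,1+N;1)$ \cite{Wilson}. The sum of the product over $\ell=0,\dots,N-1$ telescopes to $N/(2k+1)$. In terms of the Legendre polynomial $\mathsf P_L$, it follows that
\be
\sum_{\ell=0}^{N-1}R_{L\ell}=N\int_0^1\mathsf P_L(1-2u^2)\,du=\frac N{2L+1}.
\ee
Unweighted $6j$ sums of this type are known in angular momentum theory \cite{DJ}. In our language, the identity says that the Coulomb kernel is self-dual:
\be\label{self0}
\widehat{\nu^{-1}}=\nu^{-1}.
\ee

\head{The tensor kernel}

Define
\be
G_{ab}:=h\,\Big(\tfrac12\{L_a,L_b\}-\tfrac14\delta_{ab}\Big),\qquad G_{aa}=\nu^{-1}.
\ee
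We claim that
\be\label{self2}
\widehat G_{ab}=G_{ab},\qquad\qquad \widehat h=-\frac{16\,\nu}{4N^2-1}.
\ee
To prove this, write $J_3^{\rm l}=\frac12L_3+Z_3$, where $Z_3=\frac12(J_3^{\rm l}+J_3^{\rm r})$ commutes with $L_3$. The product formula for fuzzy harmonics \cite{CMS}, with one factor of spin one, gives
\be
Z_3T_{\ell m}=z_{\ell+1}T_{\ell+1,m}+z_\ell T_{\ell-1,m},\qquad
z_\ell^2=\frac{(\ell^2-m^2)(N^2-\ell^2)}{4(4\ell^2-1)}.
\ee
Since $\nu$ is linear in $\ell$, the double commutator $[J_3^{\rm l},[J_3^{\rm l},\nu]]$ is diagonal. Its eigenvalue is
\be
2(z_\ell^2-z_{\ell+1}^2)=\frac\nu4-\frac{4N^2-1}{16}\,h\,\Big(m^2-\frac14\Big).
\ee
Rotational covariance extends this to
\be\label{double}
\tfrac12\big([J_a^{\rm l},[J_b^{\rm l},\nu]]+[J_b^{\rm l},[J_a^{\rm l},\nu]]\big)=\frac\nu4\,\delta_{ab}-\frac{4N^2-1}{16}\,G_{ab}.
\ee
Let $\cO$ be the operator with $\widehat\cO=-16\nu/(4N^2-1)$. By \eqref{crossrules} and \eqref{double}, the crossing of $(\frac12\{L_a,L_b\}-\frac14\delta_{ab})\cO$ is $G_{ab}$. Contracting the indices shows that the crossing of $(\nu^2-1)\cO$ is $\nu^{-1}$. By \eqref{self0} and injectivity, $(\nu^2-1)\cO=\nu^{-1}$. Hence $\cO=h$, which proves both parts of \eqref{self2}.

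\head{The three sums}

Taking $\cO_{ab}=\nu^{-1}\delta_{ab}$ and $\cO_{ab}=h\delta_{ab}$ in \eqref{crosstrace} gives \eqref{sr1} and \eqref{sr2}.

For the third sum take the self-dual operator $\cO_{ab}=\nu^{-1}\delta_{ab}-G_{ab}$. By \eqref{twotraces}, the left side of \eqref{crosstrace} is
\be
\sum_\ell\Big[\frac{e_\ell}\nu+\frac{he_\ell}4-h\Big(g_\ell-\frac{t_\ell}2\Big)\Big].
\ee
On the shell $\ell=0$ we have $\nu=\frac12$ and $h=-\frac83$, so $\cO_{ab}=\frac43\delta_{ab}$. On physical modes, $\frac12\{L_a,L_b\}$ acts as $-\frac12\cD$. The component $B_L$, with $\cD B_L=\lambda B_L$, is therefore an eigenvector of $\cO_{ab}$ with eigenvalue
\be
\frac1\nu+\frac h2\Big(\lambda+\frac12\Big)=\frac1{2L+1}+\frac1{2K+1}
\ee
on either branch. The right side of \eqref{crosstrace} is thus $2\,\overline{c_{LK}}$, which is \eqref{sr3}.

\section{Elementary estimates}\label{app:ineq}

\head{Proof of \eqref{small}}

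We have $|\langle B,B'\rangle|\le\overline{L+1}\le2\overline L$. Since $\sum_{\ell\ge1}(\nu^2-1)^{-1}=\frac43$,
\be
\sum_\ell h\nu\,\ell(\ell+1)=\sum_\ell\Big(1+\frac{3/4}{\nu^2-1}\Big)\le N .
\ee
This gives the second bound.

For the first, it suffices to show that $|\sum_{\cI}d_\lambda\lambda/\omega_\lambda|\le15N$. The multiplets $\lambda=p+1$ and $\lambda=-p-2$ share the frequency $\omega=\sqrt{p(p+3)}$. For $1\le p\le N-3$ they contribute together $-10(p+\frac32)/\omega$, which lies between $-12.5$ and $0$. Each positive term is at most $2N$, and each negative term has modulus at most $4N$. Two positive terms are unpaired, and at most one term of each sign is removed from $\cI$. The sum therefore lies between $-14.5N$ and $8N$.

\head{Proof of \eqref{split}}

Let $w\le w'$. If $w\ge\eta$, the claim is
\be
\kappa(w,w')\le\tfrac12(ww')^{-3/2}\le\tfrac14(w^{-3}+w'^{-3}).
\ee
If $w<\eta$, then $w'>(\sqrt5-1)\eta>\eta$, and $\eta^{-2}\ge5(w+w')^{-2}$. Multiply the claim by $w(w+w')^2$ and put $z=w/w'$. It suffices that $1+z\le\frac54+\frac14z(1+z)^2$. This is equivalent to
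\be
z\big(z-\tfrac12\big)^2+\big(3z^2-\tfrac{13}4z+1\big)\ge0 ,
\ee
which holds because the quadratic has negative discriminant.

\head{Proof of \eqref{wbound}}

For $\ell=1,2$ we have $w_\ell>\nu$, so $w_\ell^{-3}<h$. For $\ell=3$, the claim reads $315/64\le243/49$. For $\ell\ge4$, Bernoulli's inequality gives $w_\ell^3\ge(\nu-1)\big((\nu-1)^2-\frac{27}8\big)$. Hence
\be
\frac1{hw_\ell^3}\le1+\frac3\nu+\frac{67\nu+57}{\nu(8\nu^2-16\nu-19)} .
\ee
The last term is at most $38/\nu^2$, since $237\nu^2-665\nu-722>0$ for $\nu\ge\frac92$.

\head{Proof of \eqref{Ybound}}

We first check that $1/h\le w_\ell(w_\ell+\frac52)^2$. This is clear for $\ell=1,2$, and for $\ell=3$ it reads $39.375\le40.5$. For $\ell\ge4$ we have $\nu\le w_\ell+\frac32$. Moreover $(w+\frac32)^3\le w(w+\frac52)^2$ whenever $w^2-w\ge\frac{27}4$, which holds for $w\ge\sqrt{10}$.

Since $w_\ell\ge2$, it follows that
\be
\frac1{w_\ell\max(w_\ell,\eta)^2}\le h\Big(1+\frac5{2\max(2,\eta)}\Big)^2 .
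\ee
With $\eta=(L-1)/\sqrt5$, the quantity $5(L+1)/(2\max(2,\eta))$ is at most $7.5$ for $L\le5$ and at most $7.83$ for $L\ge6$. The sum rule \eqref{sr2} now gives $\cY_L\le(L+9)^2\ve_L$.

For the second bound use $e_\ell\le8\nu/N$. The shells $\ell=1,2$ have $\nu/w_\ell\le0.8$. For $\ell\ge3$ replace $w_\ell$ by $u=\ell-1$, and bound the decreasing sum by an integral:
\begin{align}
\sum_\ell\frac\nu{w_\ell\max(w_\ell,\eta)^2}
&\le\frac{1.6}{\eta^2}+\int_1^\infty\frac{1+3/(2u)}{\max(u,\eta)^2}\,du\nonumber\\
&=\frac2\eta+\frac{1.5\ln\eta+1.35}{\eta^2}.
\end{align}
For $L\ge27$ we have $\eta>11.6$, and the right side is less than $2.44/\eta$. Therefore
\be
N\cY_L\le43.7\,\frac{(L+1)^2}{L-1}\le43.7\,(L+3.16)\le44(L+3).
\ee

\section{The $(1,0)$ scaling mode}\label{app:scale}

The sector $K=0$ consists of the single mode $B=J/\sqrt{D_N}$. Along it $X=\rho J$, with $\rho=1+q/\sqrt{D_N}$, and the eigenvalues of $\cN_X$ are $\rho^2(k_\lambda+2)-2$. The eigenvectors do not change, so $\widetilde C=C$. Expanding the square roots, as in \cite{stab}, gives
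\be
C_{10}=-\frac1{D_N}\sum_{\lambda\in\cI}d_\lambda\,\frac{k_\lambda+2}{k_\lambda^{3/2}} .
\ee
The multiplets with $k=p(p+3)$, where $1\le p\le N-1$, have total dimension at most $4p+6$. Each value of $p$ contributes at most
\be
4\,\frac{p+3/2}{\sqrt k}\Big(1+\frac2k\Big)\le4\cdot\frac54\cdot\frac32=\frac{15}2
\ee
to the sum. Since $\Lcl_{10}=4$, we obtain
\be
\Leff_{10}\ge4-\frac{15\,a_0}{N+1}.
\ee
This exceeds $3.9$ for $a_0=\pi/3$ and $N\ge200$, and it is positive under the condition \eqref{window}.

\end{document}
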